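\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ed{\mathrm{d}}
\def\x{{\bf x}}
\def\u{{\bf u}}
\def\f{{\bf f}}
\def\CC{\mathcal{C}}
\def\lbb{[\![}
\def\rbb{]\!]}
\def\p{\partial}
\DeclareMathOperator{\rank}{rank}

\title{On Minimal Linearizations of Systems with Two Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Clelland and Hu on dynamic feedback
linearization of control systems with $2$ inputs, by showing that every
linearization of least dimension has the properties the theorem asks for. We
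also give a counterexample to a lemma on which the original proof depends.
\end{abstract}

\maketitle

\section{Introduction}

Cartan \cite{Cartan} called two differential systems \emph{absolutely
equivalent} when their solutions correspond one-to-one through a common
prolongation. In control theory, the systems that are absolutely equivalent to a
controllable linear system, with time preserved, are known as \emph{flat} or
\emph{dynamically linearizable} (see \cite{Sluis, NRM, FLMR}). With one input,
such a system is already linear in suitable coordinates \cite{CLM}. With two
inputs, new state variables may be needed, and one would like to know how they
can be introduced.

The main theorem of Clelland and Hu \cite[Theorem 3.11]{CH} gives an answer. Its
content is the following; the precise statement is Theorem~\ref{mainThm} below.
\begin{quote}
\emph{A dynamically linearizable system with two inputs has a linearization whose
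canonical intermediate systems, the ``relative extensions'', are all control
systems, each having one more state than its predecessor.}
\end{quote}

Several related results are known. Gst\"ottner, Kolar and Sch\"oberl linearize by
differentiating inputs when there is a flat output depending only on states and
inputs \cite{GKS1}, and when at most two new states are needed \cite{GKS2}.
Nicolau, Respondek and Li \cite{NRL} show that any flat two-input system can be
linearized by differentiating one input at a time. Their condition allows two
successive steps to make up a total prolongation, which the theorem above forbids.

The argument in \cite{CH} develops a theory of regular Cartan prolongations,
compares three equivalence relations, reorders filtrations so that all total
prolongations come first, and finally removes these by \cite[Lemma 3.9]{CH}. That
lemma is false as stated (Example~\ref{counterEx}), and we know of no other proof
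of the full theorem.

The proof given here uses none of these steps. We take a linearization with the
fewest states and show that its first relative extension is a control system; the
theorem follows by iteration. That extension is obtained by adjoining a single
$1$-form $\ed \dot v-\lambda\,\ed\dot s$, where $v$ and $s$ are states. If
$\lambda$ depends only on time, states and inputs, there is nothing to prove.
Otherwise one commutator identity shows that the system is linear, or is the total
prolongation of a smaller one, or is an affine system with three states. Each of
these cases takes a few lines. Apart from the Frobenius theorem, we quote only a
theorem of Sluis, valid for any number of inputs, and we use it only to express
absolute equivalence in coordinates.

Several of our tools are borrowed. Infinite prolongations are used as in
\cite{Pomet, FLMR}, and the operation $S\mapsto S^-$ as in \cite{AMP}.
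Differentiating twice with respect to a highest derivative is the device behind
the ruled manifold criterion of Sluis \cite{Sluis93} and Rouchon \cite{Rouchon}.
Linearizations of least dimension are studied in \cite{NR, GKS2}. The closest
precedent for our induction is \cite{GKS2}, where, for at most two new states, one
either strips off a total prolongation or differentiates one input.
Lemma~\ref{oneInput} and the linearization of affine systems with three states are
essentially in \cite{CLM}; we include their proofs.

Section~\ref{stateSec} sets up the language. Section~\ref{linSec} contains the
proof and the counterexample.

\subsection{Symbols and Conventions}
As in \cite{CH}, everything is smooth, local and considered at generic points. We
shrink domains without comment, so that ranks are constant and a nonzero function
vanishes nowhere.
\begin{quote}
\begin{itemize}
\item[$\lbb\ \cdot\ \rbb$:] The bundle spanned by the enclosed $1$-forms and bundles.
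\item[$I^{(k)}$:] The $k$-th derived system of $I$.
\item[$\CC(I)$:] The Cartan system of $I$, that is, the annihilator of its Cauchy
characteristics.
\item[$D$:] The total time derivative.
\item[$y_j$:] The derivative $D^jy$ of a function $y$.
\end{itemize}
\end{quote}

\section{The Structure of a State Bundle}\label{stateSec}

\subsection{Systems and Their Prolongations}
We use the terminology of \cite{CH}. A \emph{system} $(M,I;\tau)$ consists of a
Pfaffian system $I\subset T^*M$ and a form $\tau=\ed t$ lying nowhere in $I$, such
that $I$ has neither Cauchy characteristics nor integral surfaces on which
$\tau\neq0$. It is a \emph{control-type system} (CTS) of \emph{type} $(n,m)$ if
$\rank I=n\ge m$, $\dim M=n+m+1$ and $\lbb I,\tau\rbb$ is Frobenius. Equivalently,
in suitable coordinates,
\[
	I=\lbb \ed\x-\f(t,\x,\u)\,\ed t\rbb,\qquad \x\in\mathbb R^n,\quad
	\u\in\mathbb R^m,\quad \rank(\p\f/\p\u)=m.
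\]
Indeed, the exterior derivatives of these generators are
$\ed t\wedge(\p\f/\p\u)\,\ed\u$ modulo $I$, so the two requirements on a system
amount to the rank condition.

A submersion $\pi:(N,J;\sigma)\to(M,I;\tau)$ of systems is a \emph{Cartan
prolongation} if $\pi^*I\subset J$, $\pi^*\tau=\sigma$, and generic integral
curves of $I$ lift uniquely to integral curves of $J$. For example, let
$\ed u^1,\dots,\ed u^m$ be a basis of $T^*M$ modulo $\lbb I,\tau\rbb$, and adjoin
to $I$ some of the forms $\ed u^\alpha-u^\alpha_1\ed t$, the $u^\alpha_1$ being new
coordinates. This is a \emph{prolongation by differentiation}; it is \emph{total}
if every $\alpha$ is used.

\begin{Def}
A CTS is \emph{strongly linear} if all $\lbb I^{(k)},\tau\rbb$ are Frobenius and
$I^{(k)}=0$ for large $k$. A CTS is \emph{$\tau$-dynamically linearizable} if it
has a Cartan prolongation in common with a strongly linear CTS.
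\end{Def}

\begin{Def}
The \emph{relative extensions} of a Cartan prolongation $\pi$ are $I_0=\pi^*I$ and
$I_{k+1}=\CC(I_k)\cap J$. One calls $\pi$ \emph{$\CC$-regular}, of \emph{extension
length} $K$, if $I_0\subsetneq\dots\subsetneq I_K=J$, each $(I_k;\sigma)$ descends
to a system on the leaf space of $\CC(I_k)$, and each of these systems is a Cartan
prolongation of the preceding one.
\end{Def}

\begin{theorem}\cite[Theorem 24]{Sluis}\label{SluisThm}
If $(N,J;\sigma)$ is a Cartan prolongation of $(M,I;\tau)$, then finitely many
prolongations by differentiation turn $(N,J;\sigma)$ into an iterated total
prolongation of $(M,I;\tau)$, compatibly with the projections to $M$.
\end{theorem}

Let $M^\infty$ be the limit of the iterated total prolongations of $M$. For a CTS
it has coordinates $t,\x,\u,\u_1,\u_2,\dots$, each function on it involves finitely
many of these, and
\[
	D=\p_t+\f\cdot\p_{\x}+\u_1\cdot\p_{\u}+\u_2\cdot\p_{\u_1}+\cdots.
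\]
A prolongation by differentiation does not change $(M^\infty,D,\ed t)$. By
Theorem~\ref{SluisThm}, neither does a Cartan prolongation.

\subsection{State Bundles}
Fix a CTS $(M,I;\ed t)$ with two inputs and put $X_0=\lbb I,\ed t\rbb$. From now
on, a \emph{bundle} is a finite rank bundle of $1$-forms on $M^\infty$ containing
$\ed t$. Let $D$ act on forms as the Lie derivative, and for a bundle $S$ set
\[
	S^+=S+DS,\qquad S^-=\{\omega\in S: D\omega\in S\},\qquad \nu(S)=\rank(S^+/S).
\]
We write $S^{\pm k}$ for the iterates. Since $D$ induces an isomorphism
$S/S^-\to S^+/S$, we also have $\nu(S)=\rank(S/S^-)$. The inclusions
$(S^-)^+\subset S\subset (S^+)^-$ then give $\nu(S^\pm)\le\nu(S)$.

Let $I(S)$ be the annihilator of $D$ in $S$. If $S=\lbb\ed t,\ed\xi^i\rbb$ is
Frobenius, then $I(S)$ is spanned by the forms $\ed\xi^i-\xi^i_1\ed t$, whose
exterior derivatives are $\ed t\wedge D(\ed\xi^i)$. Hence
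\begin{equation}\label{derived}
	I(S)^{(1)}=I(S^-).
\end{equation}

\begin{Def}
A \emph{state bundle} is a Frobenius bundle $X$ such that $\nu(X)\le2$ and
$X^{+k}\supset X_0$ for some $k$.
\end{Def}

For such an $X$ we have $\rank X^{+(k+j)}\ge\rank X_0+2j$, so the nonincreasing
sequence $\nu(X^{+j})$ is constantly $2$. Therefore, whenever
\[
	X=\lbb\ed t,\ed\xi^i\rbb,\qquad X^+=\lbb X,\ed w^1,\ed w^2\rbb,
\]
the functions $t,\xi^i,w^1_j,w^2_j$ $(j\ge0)$ are coordinates on $M^\infty$, and
$I(X)$ is a CTS with states $\xi^i$ and inputs $w^1,w^2$. In particular,
\begin{equation}\label{cartanSys}
	\CC(I(X))=X^+.
\end{equation}

\begin{remark}\label{diffRmk}
A Frobenius bundle $X'$ with $X\subsetneq X'\subsetneq X^+$ equals
$\lbb X,\ed w^1\rbb$ for a suitable choice of inputs. So $X'$ is a state bundle,
and $I(X')$ is a prolongation of $I(X)$ by differentiation.
\end{remark}

\subsection{Linear Bundles}
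Call a bundle $S$ \emph{linear} if all $S^{-k}$ $(k\ge0)$ are Frobenius and
$S^{-k}=\lbb\ed t\rbb$ for large $k$. By \eqref{derived}, a state bundle $Y$ is
linear exactly when $I(Y)$ is strongly linear. In that case $Y^+$ is linear too,
because $(Y^+)^-=Y$ by a count of ranks.

A linear state bundle has the Brunovsk\'y form (cf.\ \cite{GS})
\begin{equation}\label{brunovsky}
	Y=\lbb\ed t,\ \ed y_0,\dots,\ed y_p,\ \ed z_0,\dots,\ed z_q\rbb.
\end{equation}
To see this, note that $D$ maps each quotient of the flag
$\dots\subset Y^-\subset Y$ injectively into the next one up. Choose a basis of
exact forms for the lowest quotient, apply $D$, complete the result to such a
basis for the next quotient, and continue. This produces $\nu(Y)=2$ chains.
Conversely, for a state bundle of the form \eqref{brunovsky}, the functions
$t,y_j,z_j$ $(j\ge0)$ are coordinates on $M^\infty$. So $Y^-$ is obtained by
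omitting $\ed y_p$ and $\ed z_q$, and so on, and $Y$ is linear.

\begin{lemma}\label{oneInput}
If $M^\infty$ carries a linear state bundle, then every Frobenius bundle $S$ with
$\nu(S)\le1$ is linear.
\end{lemma}

\begin{proof}
Let $S=\lbb\ed t,\ed\xi^1,\dots,\ed\xi^r\rbb$ with $r\ge1$, and use the coordinates
$t,y_j,z_j$. Exchanging $y$ and $z$ if necessary, let $z_l$ be the highest
derivative of $z$ occurring in any $\xi^i$, say in $\xi^1$. Then $w=D\xi^1$
involves $z_{l+1}$, so $S^+=\lbb S,\ed w\rbb$ and $D\xi^i=\phi^i(t,\xi,w)$. Both
$D\xi^i$ and $w$ are affine in $z_{l+1}$, so $\phi^i$ is affine in $w$. Thus $S^-$
is the annihilator of the single vector field $\sum\phi^i_w\,\p/\p\xi^i$ on
$(t,\xi)$-space, and is Frobenius. As $\nu(S^-)\le1$, induction on $r$ applies.
\end{proof}

\section{$\tau$-Dynamic Linearization}\label{linSec}

\subsection{The First Relative Extension}\label{firstSec}
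Throughout this subsection, $X\subsetneq Y$ are state bundles, $Y$ is linear, and
$X\not\subset Y^-$. Write $X=\lbb\ed t,\ed x^1,\dots,\ed x^n\rbb$, and write $Y$ as
in \eqref{brunovsky}.

After exchanging $y$ and $z$ if necessary, one of the $x^i$, which we call $s$,
satisfies $\p s/\p z_q\ne0$. We may then replace the coordinates
$z_q,z_{q+1},\dots$ by $s_0,s_1,\dots$. In the new coordinates put
$\p_j=\p/\p s_j$ for $j\ge0$. The functions $\x$ and $z_q$ do not involve
$s_1,s_2,\dots$, and
\[
	D=E+\sum_{j\ge0}s_{j+1}\p_j,\qquad
	E=\frac{\p}{\p t}+\sum_{j\ge0}y_{j+1}\frac{\p}{\p y_j}
	+\sum_{0\le j<q}z_{j+1}\frac{\p}{\p z_j}.
\]
Define $\p_{-1}=[\p_0,E]$. This is $(\p_0z_q)\,\p/\p z_{q-1}$, or zero if $q=0$.
Hence
\begin{equation}\label{comm}
	[\p_j,D]=\p_{j-1}\quad(j\ge0),\qquad\qquad [\p_0,\p_{-1}]=\rho\,\p_{-1},
\end{equation}
where $\rho=\p_0^2z_q/\p_0z_q$.

Since $\ed s_1\notin X$, there is another $x^i$, which we call $v$, with
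$X^+=\lbb X,\ed v_1,\ed s_1\rbb$. Set
\[
	\lambda=\p_0v,\qquad a=Ev,\qquad e=\p_0\lambda,\qquad
	c=\p_{-1}v=\p_0a-E\lambda.
\]
These four functions are killed by $\p_1,\p_2,\dots$, and
\begin{equation}\label{v1}
	v_1=a+\lambda s_1,\qquad \lambda_1=E\lambda+es_1.
\end{equation}

\begin{lemma}\label{rankLemma}
$X^+\cap Y=\lbb X,\ \ed v_1-\lambda\,\ed s_1\rbb$.
\end{lemma}

\begin{proof}
The right side is the annihilator of $\p_1$ in $X^+$, so it contains the left
side. If the two differed, then $X^+\cap Y=X$. Then $v_1,s_1$ would be inputs for
$Y$, and the forms $\ed v_j,\ed s_j$ $(j\ge1)$ would be independent modulo $Y$. As
they span all $1$-forms modulo $X$, this would force $Y=X$.
\end{proof}

The functions $t,\x,v_j,s_j$ $(j\ge1)$ form a second coordinate system. Say that a
function has \emph{order} at most $k$ if, in this system, it involves no $v_j,s_j$
with $j>k$. If $\lambda$ has order at most $1$, then $X^+\cap Y$ is a corank $1$
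system on $(t,\x,v_1,s_1)$-space, and is therefore Frobenius. The next two lemmas
treat the other case.

\begin{lemma}\label{orderLemma}
If $\lambda$ has order $m\ge2$, then there are no functions $\alpha,\beta$ of
$(t,\x,a,\lambda)$ such that
\begin{equation}\label{relation}
	2c+\lambda_1=\alpha+(s_1+\beta)e.
\end{equation}
\end{lemma}

\begin{proof}
Induction with \eqref{comm} gives $\p_kv_j=0$ for $j<k$, $\p_kv_k=\lambda$ and
$\p_{k-1}v_k=c+k\lambda_1$. So for $\phi$ of order at most $k$, where $k\ge2$,
\begin{equation}\label{top}
	\p_k\phi=\lambda\phi_{v_k}+\phi_{s_k},\qquad
	\p_{k-1}\phi=(c+k\lambda_1)\phi_{v_k}+\lambda\phi_{v_{k-1}}+\phi_{s_{k-1}}.
\end{equation}
Since $\p_k\lambda=\p_{k-1}\lambda=0$, these formulas remain valid if $\phi$ has
$\lambda$ as an additional argument.

Write $\equiv$ for equality modulo functions of order at most $m$. Take
$\phi=\lambda$ and $k=m$ in \eqref{top}. The first formula shows that
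$\lambda_{v_m}\ne0$, so $\lambda_1\not\equiv0$. The second shows that
\[
	\Gamma:=c+m\lambda_1\equiv0.
\]
By \eqref{v1}, $\p_1\Gamma=me$ and $\p_j\Gamma=0$ for $j\ge2$. Now suppose that
\eqref{relation} holds, and put $W=s_1+\beta$. Then
\begin{equation}\label{We}
	We\equiv-(2m-1)\lambda_1,\qquad\text{and so}\qquad e\not\equiv0.
\end{equation}

Use $\lambda$ as a coordinate in place of $v_m$. Since $\p_m\Gamma=0$, the function
$\Gamma$ then does not involve $s_m$. It is thus a function of $\lambda$ and of the
variables of order at most $k$, for some least $k<m$. If $k\le1$, then
$me=\lambda\Gamma_{v_1}+\Gamma_{s_1}\equiv0$, which is false. So $k\ge2$, and
\eqref{top} gives
\[
	\Gamma_{s_k}=-\lambda\Gamma_{v_k},\qquad \Gamma_{v_k}\ne0,\qquad
	\p_{k-1}\Gamma\equiv-(m-k)\Gamma_{v_k}\lambda_1\not\equiv0.
\]
This forces $k=2$ and $me\equiv-(m-2)\Gamma_{v_2}\lambda_1$. Comparing with
\eqref{We}, we find
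\[
	W\Gamma_{v_2}=\kappa,\qquad\text{where}\quad\kappa=\frac{m(2m-1)}{m-2}>m.
\]
By \eqref{v1}, $W$ is a function of $(t,\x,v_1,s_1,\lambda)$ only. The same is now
true of $W\Gamma-\kappa(v_2-\lambda s_2)$, whose derivatives in $v_2$ and $s_2$
vanish, and $\p_1$ preserves this class of functions. Since $\p_1W=1$,
$\p_1\Gamma=me$ and $\p_1^2v_2=\p_1(c+2\lambda_1)=2e$, we obtain
\[
	0\equiv\p_1^2\bigl(W\Gamma-\kappa(v_2-\lambda s_2)\bigr)=2(m-\kappa)e,
\]
contradicting \eqref{We}.
\end{proof}

\begin{lemma}\label{threeLemma}
If $\lambda$ has order at least $2$ and $X^-$ is not Frobenius, then $n=3$ and
$\lbb X,\ed s_1\rbb$ is a linear state bundle.
\end{lemma}

\begin{proof}
The functions $t,\x,v_1,s_1,\lambda$ are independent, and hence so are
$t,\x,a,\lambda$. Write $D\x=\f(t,\x,v_1,s_1)$ and apply $\p_1^2$:
\[
	0=\lambda^2\f_{v_1v_1}+2\lambda\f_{v_1s_1}+\f_{s_1s_1}.
\]
So $\f$ is affine in $(v_1,s_1)$. That is, on functions of $(t,\x)$ we have
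$D=f+v_1g+s_1h$, for vector fields $f,g,h$ on $(t,\x)$-space that are dual to
$\ed t,\ed v,\ed s$. All their brackets kill $t,v,s$. Put
\[
	P=[g,f],\qquad Q=[h,f],\qquad R=[h,g].
\]
Since $X^-$ is the annihilator of $g$ and $h$, our hypothesis says that $R\neq0$.

By \eqref{v1}, $\p_0=[\p_1,D]$ and $E$ act on functions of $(t,\x)$ as
$G=h+\lambda g$ and $F=f+ag$. In brackets involving $G$ and $F$ we hold $a$ and
$\lambda$ constant. By the chain rule, $\p_{-1}$ acts on functions of $(t,\x)$ as
\[
	B+cg,\qquad\text{where}\quad B=[G,F]=Q+\lambda P+aR,
\]
and $[\p_0,\p_{-1}]$ acts as
\[
	[G,B]+eP+(\p_0a+c)R+(\p_0c-\p_{-1}\lambda)g.
\]
Substitute these into $[\p_0,\p_{-1}]=\rho\,\p_{-1}$. The terms in $g$ cancel, as
one sees by applying both sides to $v$. Since $\p_0a=c+\lambda_1-es_1$, what
remains is
\begin{equation}\label{key}
	[G,B]+eP+(2c+\lambda_1-es_1)R=\rho B.
\end{equation}

If $B$ and $R$ were independent, some covector depending only on
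$(t,\x,a,\lambda)$ would take the values $0$ on $B$ and $1$ on $R$. Applied to
\eqref{key}, it would give a relation \eqref{relation}, which is impossible. So $B$
is a multiple of $R$ for all $a$ and $\lambda$, and hence so are $P$ and $Q$. By
\eqref{key}, so is $[G,B]$. As $B\ne0$ for generic $a$, so is $[G,R]$, and hence so
are $[g,R]$ and $[h,R]$. By the Jacobi identity, so is $[f,R]$. Thus $f,g,h,R$ span
an involutive distribution of rank $4$. Any first integral $\phi(t,\x)$ of it has
$D\phi=0$, and the coordinates $t,y_j,z_j$ show that such a function is constant.
Therefore $n=3$.

Choose $\zeta(t,\x)$ so that $t,s,\zeta$ are independent first integrals of $g$.
Then $t,s,v,\zeta$ are coordinates on $(t,\x)$-space, so $R\zeta\ne0$. The
derivative of $\zeta_1=f\zeta+s_1h\zeta$ along $g$, with $s_1$ fixed, is
$P\zeta-s_1R\zeta\ne0$. Hence
\[
	\lbb X,\ed s_1\rbb=\lbb\ed t,\ \ed s,\ed s_1,\ \ed\zeta,\ed\zeta_1\rbb.
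\]
This is a state bundle by Remark~\ref{diffRmk}, and it has the form
\eqref{brunovsky}.
\end{proof}

\subsection{Minimal Linearizations}

\begin{Def}
A pair of state bundles $X\subset Y$ is \emph{minimal} if $Y$ is linear and no
linear state bundle of smaller rank contains $X$, even on a smaller open set.
\end{Def}

\begin{Prop}\label{stepProp}
If $X\subsetneq Y$ is minimal, then $X^+\cap Y$ is a state bundle of rank
$\rank X+1$.
\end{Prop}

\begin{proof}
We have $X\not\subset Y^-$, since otherwise $Y^-$ would be a smaller linear state
bundle containing $X$. So Section~\ref{firstSec} applies, and
Lemma~\ref{rankLemma} gives the rank. By Remark~\ref{diffRmk}, it remains to show
that $X^+\cap Y$ is Frobenius. We use induction on $\rank X$.

\smallskip
\noindent{\bf Case I.} \emph{$X^-$ is not Frobenius.} If $\lambda$ has order at
most $1$, we have already seen that $X^+\cap Y$ is Frobenius. Otherwise,
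Lemma~\ref{threeLemma} and minimality give $\rank Y=\rank X+1$, so that
$X^+\cap Y=Y$.

\smallskip
\noindent{\bf Case II.} \emph{$X^-$ is Frobenius.} By minimality $X$ is not
linear, so neither is $X^-$. Lemma~\ref{oneInput} gives $\nu(X^-)=2$, that is,
$(X^-)^+=X$. Hence $X^-\subsetneq Y^-$ are state bundles. This pair is minimal: if
$Z\supset X^-$ is a linear state bundle, then so is $Z^+\supset X$, whence
$\rank Z\ge\rank Y-2=\rank Y^-$. By induction, $T=X\cap Y^-$ is a state bundle of
rank $\rank X-1$. The Frobenius bundle $T^+$ lies in $X^+\cap Y$ and has the same
rank, so the two are equal.
\end{proof}

\begin{theorem}\cite[Theorem 3.11]{CH}\label{mainThm}
For a CTS $(M,I;\tau)$ of type $(n,2)$ to be $\tau$-dynamically linearizable, it is
necessary and sufficient that it be strongly linear or have a $\CC$-regular Cartan
prolongation $(N,J;\sigma)$, of some extension length $K$, such that
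\begin{enumerate}[\bf i.]
	\item $(N,J;\sigma)$ is strongly linear;
	\item the relative extensions $I_k$ are all CTS;
	\item $\rank(I_{k+1}/I_k)=1$ for $0\le k<K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is clear, since a system is a Cartan prolongation of itself.

Conversely, suppose that $(M,I;\tau)$ shares a Cartan prolongation with a strongly
linear CTS $(\bar M,\bar I;\bar\tau)$. By Theorem~\ref{SluisThm}, we may identify
$\bar M^\infty$ with $M^\infty$. Put $Z=\lbb\bar I,\ed t\rbb$. For some $l$ we have
$X_0\subset Z^{+l}$ and $Z\subset X_0^{+l}$, so the ranks of $Z^{+j}$ and
$X_0^{+j}$ grow at the same rate, and $\bar I$ has two inputs. Thus $Z^{+l}$ is a
linear state bundle containing $X_0$.

Among all such bundles, on all open subsets, choose one of least rank. Call it $Y$,
and put $K=\rank(Y/X_0)$. If $K=0$, then $I$ is strongly linear. Otherwise define
\[
	X_{k+1}=X_k^+\cap Y.
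\]
Any state bundle between $X_0$ and $Y$ forms a minimal pair with $Y$. So
Proposition~\ref{stepProp}, applied $K$ times, shows that
\[
	X_0\subset X_1\subset\dots\subset X_K=Y
\]
are state bundles whose ranks increase by $1$. By Remark~\ref{diffRmk}, each CTS
$I(X_{k+1})$ is a prolongation of $I(X_k)$ by differentiation. Hence the strongly
linear system $J=I(Y)$, with $\sigma=\ed t$, is a Cartan prolongation of $I$.
Finally, \eqref{cartanSys} gives
\[
	\CC(I(X_k))\cap J=X_k^+\cap I(Y)=I(X_{k+1}),
\]
so the $I(X_k)$ are its relative extensions. This proves $\CC$-regularity and
{\bf i}--{\bf iii}.
\end{proof}

\begin{remark}
The least possible $K$ in Theorem~\ref{mainThm} is called the \emph{class} of the
system in \cite{CH}. The proof shows in addition that the class is the least value
of $\rank J-\rank I$ over \emph{all} strongly linear Cartan prolongations $J$ of
$I$.
\end{remark}

\subsection{The Role of Minimality}
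Lemma 3.9 of \cite{CH} concerns a $\CC$-regular Cartan prolongation $J$ of a type
$(n,2)$ CTS $I$ that satisfies {\bf i} and {\bf ii}, and whose relative extensions
increase in rank by $2,1,\dots,1$. It asserts that $J^{(1)}$ is again a
$\CC$-regular Cartan prolongation of $I$ satisfying {\bf i} and {\bf ii}. The
following example refutes this. It also shows that minimality in
Proposition~\ref{stepProp} cannot be weakened to $X\not\subset Y^-$.

\begin{Example}\label{counterEx}
Let $I=\lbb\ed v-v_1\ed t,\ \ed s-s_1\ed t\rbb$ and $X=\lbb\ed t,\ed v,\ed s\rbb$.
Put
\[
	\lambda=v_2/s_2,\quad a=v_1-\lambda s_1,\quad b=v-\lambda s,\quad
	\zeta=a+\lambda_1s,\quad z=\lambda_2b+2\lambda_1\zeta.
\]
Then $Db=\zeta-2\lambda_1s$ and $D\zeta=\lambda_2s$. With
$\Delta=3\lambda_2^2-2\lambda_1\lambda_3$, it follows that
\[
	z_1=\lambda_3b+3\lambda_2\zeta,\qquad z_2=\lambda_4b+4\lambda_3\zeta+\Delta s.
\]
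The linear map $(b,\zeta,s)\mapsto(z,z_1,z_2)$ has determinant $\Delta^2\ne0$, so
\[
	Y:=\lbb X,\ \ed a,\ \ed\lambda_0,\dots,\ed\lambda_4\rbb
	=\lbb\ed t,\ \ed\lambda_0,\dots,\ed\lambda_4,\ \ed z_0,\ed z_1,\ed z_2\rbb
\]
is a linear state bundle. So is $Y^+=\lbb X^+,\ed\lambda_0,\dots,\ed\lambda_5\rbb$.

The system $J=I(Y^+)$ arises from $I$ by one total prolongation followed by six
differentiations of the input $\lambda$. Since $\ed s_2\notin Y^+$, these seven
steps are its relative extensions. Thus $J$ meets all the hypotheses of
\cite[Lemma 3.9]{CH}. However, $J^{(1)}=I(Y)$, and the first extension of $I$
relative to $J^{(1)}$ is not a CTS, because
\[
	X^+\cap Y=\lbb\ed t,\ \ed v,\ \ed s,\ \ed v_1-\lambda\,\ed s_1\rbb
\]
is not Frobenius: $\ed s_1\wedge\ed\lambda$ is nonzero modulo this bundle. In the
notation of the proof in \cite{CH}, this is a term $\xi^1\wedge\eta^2$ that is
missing from the congruence for $\ed\eta^1$.
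\end{Example}

\end{document}
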